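**Ground State Energy and Saturated Ferromagnetism of a Low Density Dipolar Bose Gas with Arbitrary Spin: a Many-Body Proof**

Claude

*Autonomous unpublished manuscript*

ABSTRACT

*A 3D gas of spin-$S$ bosons with a hard core, a spin dependent short range repulsion and the full dipole-dipole interaction is studied in the thermodynamic limit. The leading low density term of the ground state energy is derived from the many-body Hamiltonian by matching upper and lower bounds. It holds to all orders in the dipolar coupling, provided that this coupling lies below a threshold independent of the density. Under an explicit condition on the scattering lengths, every ground state is proved to be condensed and magnetically saturated on lengths exceeding the healing length. The net spin per particle of the whole sample nevertheless tends to zero with the density.*

The magnetic order of a spinor Bose gas is decided by the competition between short range collisions and the dipole-dipole force. The mean-field theory of this competition is well developed [1–3]. Babichenko and Polishchuk [4] summed ladder diagrams, kept the first order in the dipolar coupling, and obtained a uniformly magnetized condensate for arbitrary spin. For dipoles of frozen orientation, Cherny [5] obtained within Bogoliubov theory an energy containing the Lorentz local-field term.

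Results proved from the many-body Hamiltonian have not reached this problem. The leading term of the energy is known for repulsive scalar potentials [6, 7] and for finite range potentials with a weak attractive part [8]. In the repulsive case the next term is also known [9], and condensation of hard spheres in the thermodynamic limit has been announced [10]. A fully polarized ground state is known to exist for spin independent forces [11]. Triay [12] derived the Gross-Pitaevskii energy of trapped frozen dipoles for soft interactions $N^{3\beta-1}w(N^\beta x)$ in a range of $\beta$ below $5/14$, where the Born approximation suffices. The dipolar problem in the true dilute regime is described as open in [13]. The obstacle is that the dipolar potential is partly attractive and not integrable.

In the present paper the homogeneous gas with free spins is treated at fixed interaction, with no mean-field or ladder approximation. The main new step is a bound on the dipolar energy by the kinetic energy of hard spheres, uniform in the number of particles and in the volume. The energy and the spin structure follow from it. The result establishes the ferromagnetism proposed in [4] as a local property and corrects the spin part of the chemical potential found there. Order at infinite distance, the excitation spectrum and trapped gases are not considered.

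In units $\hbar=2m_0=1$ the Hamiltonian of $N$ bosons of integer spin $S\ge1$ is

$$H=T+\sum_{i<j}W_{ij},\qquad T=-\sum_i\Delta_i,\qquad W(x)=v(r)+\gamma D(x)\,\theta(r>a_s).\tag{1}$$

Here $W_{ij}=W(x_i-x_j)$ acts on spins $i,j$, $r=|x|$, and $\theta$ is the indicator of a condition. The particles occupy a cube of side $L$ with Dirichlet walls, and $\rho=N/L^3$. The wave function vanishes when any distance $r_{ij}=|x_i-x_j|$ is at most the core diameter $a$.

The short range part is $v=\sum_Fv_F(r)P_F$, where $P_F$ projects on total spin $F$ of the pair. The functions $v_F\ge0$ are arbitrary bounded functions of finite range. The length $a_s\ge a$ is also arbitrary. The dipolar part is

$$D(x)=s_1\cdot\mathcal D(x)s_2,\qquad \mathcal D_{\mu\nu}(x)=\frac{r^2\delta_{\mu\nu}-3x_\mu x_\nu}{r^5}.\tag{2}$$

It has zero average on spheres, and $\|D\|\le4S^2/r^3$. The principal value of $\mathcal D$ has the bounded Fourier transform $4\pi(e_k\otimes e_k-\frac13)$, where $e_k=k/|k|$. It is assumed that

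$$0<\gamma S^2\le c_0a,\tag{3}$$

where $c_0$ is a sufficiently small absolute constant. From now on $a=1$. The symbol $C_*$ denotes absolute constants, while $C$ and $O(\cdot)$ may depend on $S,\gamma,v,a_s$ only.

The renormalized interaction is defined by the exact two-body problem at zero energy. Let $f_0=\sum_Ff_{0,F}P_F$, with $0\le f_{0,F}\le1$, be the radial scattering solution for $\gamma=0$, and let $a_F^0\ge1$ be its scattering lengths. By the maximum principle, the Dirichlet Green function of $-2\Delta+v$ outside the core obeys $\|\mathcal G(x,y)\|\le1/(8\pi|x-y|)$. Hence the integral operator in

$$f(x)=f_0(x)-\gamma\int_{|y|>a_s}\mathcal G(x,y)D(y)f(y)\,d^3y$$

has norm at most $2\gamma S^2/a_s\le\frac12$ on bounded matrix functions. The unique bounded solution satisfies $(-2\Delta+W)f=0$ outside the core, and it is set to zero inside. Moreover,

$$\|f\|\le2,\qquad \|f-f_0\|\le4\gamma S^2\,\frac{1+\ln(r/a_s)}{r}\quad(r\ge a_s).\tag{4}$$

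By uniqueness, $f$ is even, rotation covariant, and commutes with the exchange of spins.

Put $\omega=1-f$. Elliptic estimates show that $f$ is Lipschitz and that $\nabla\omega=O(r^{-2}\ln r)$ at large $r$. There the spherical average obeys $2\Delta\bar f=-\gamma\overline{D\omega}=O(r^{-4}\ln r)$. Therefore $r^2\bar f'=A+O(r^{-1}\ln r)$ with a constant matrix $A$. Green's formula gives

$$8\pi A=\lim_{r\to\infty}\int_{|x|<r}\left(2\nabla f^\dagger\cdot\nabla f+f^\dagger Wf\right)=8\pi\sum_Fa_F^0P_F+\gamma\int_{|x|>a_s}f_0D(f-f_0).\tag{5}$$

Thus $A$ is Hermitian and rotation invariant. By (4),

$$A=\sum_Fa_FP_F,\qquad |a_F-a_F^0|\le16\gamma^2S^4/a_s.\tag{6}$$

The numbers $a_F$ are the exact scattering lengths. Define

$$G=8\pi A-\frac{4\pi}{3}\gamma\,s_1\cdot s_2=\sum_Fg_FP_F,\qquad g_*=\min_{|\zeta|=1}\langle\zeta\zeta|G|\zeta\zeta\rangle,\tag{7}$$

where $\zeta$ is a one-particle spinor. Explicitly, $g_F=8\pi a_F-\frac{2\pi}{3}\gamma[F(F+1)-2S(S+1)]$. By (3) and (6), $g_*>0$.

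The results can now be stated. Let $\varepsilon=(\rho a^3)^{1/90}$ be sufficiently small, and let $L$ be sufficiently large depending on $\rho$.

**(A)** *The ground state energy $E$ satisfies*

$$\left|E/N-\tfrac12g_*\rho\right|\le C\varepsilon\rho.\tag{8}$$

**(B)** *In every ground state $\langle(\sum_is_i)^2\rangle\le C\varepsilon N^2$.*

**(C)** *Divide space into cubes $\Omega$ of side $\lambda\ge(\rho\varepsilon)^{-1/3}$, and put $\alpha=\varepsilon(1+\rho a\lambda^2)$. Let $\mathcal P_i$ project on functions of $x_i$ that are constant in each cube. In every ground state*

$$\sum_i\langle\mathcal P_i\rangle\ge N(1-C\alpha).\tag{9}$$

**(D)** *Suppose that*

$$g_F>g_{2S}\quad\text{for all even }F<2S.\tag{10}$$

*Let $S_\Omega$ be the total spin quantum number of the particles in $\Omega$. Then $g_*=g_{2S}$, and in every ground state*

$$\sum_\Omega\langle S_\Omega\rangle\ge NS\,(1-C\alpha^{1/3}).\tag{11}$$

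The parameter $\alpha$ is small for $\lambda\ll(\rho a\varepsilon)^{-1/2}$. This length is much larger than the healing length $(\rho a)^{-1/2}$.

The proof starts with three inequalities, (14), (15) and (16). They hold as quadratic forms for any number $n\ge2$ of particles in any cube $\Lambda$, with $\langle T\rangle=\int|\nabla\Psi|^2$ and no condition on the walls. Only the vanishing of $\Psi$ on the cores is used. Denote by $r_i$ and $t_i$ the distances from $x_i$ to its first and second neighbors, with $t_i=\infty$ if $n=2$. Put $d_{ij}=\min_{k\ne i,j}r_{jk}$, which does not depend on $x_i$.

Fix all particles except $i$. Along a ray from $x_j$ the Schwarz inequality gives

$$|\Psi(r)|^2\le\int_1^rt^2|\partial_t\Psi|^2dt.\tag{12}$$

Integration over the convex Voronoi cells of the fixed particles yields Dyson's inequality [6]

$$\sum_iU_{i,j(i)}(r_i)\le T.\tag{13}$$

Here $j(i)$ is the nearest neighbor of $i$. The functions $U_{ij}\ge0$ obey $\int_0^\infty U_{ij}r^2dr\le1$ and may depend on all positions except $x_i$.

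The first inequality concerns the number $\mathcal N(r)$ of ordered pairs with $r_{ij}\le r$:

$$n^2\le C_*|\Lambda|\,T,\qquad \mathcal N(r)\le C_*r^3T.\tag{14}$$

Divide $\Lambda$ into $\lfloor(n/2)^{1/3}\rfloor^3$ equal cubes, of diameter $\sigma$. At least $n/2$ particles share their cube with another one. Then (13) with $U=3\sigma^{-3}\theta(r\le\sigma)$ gives the first bound. It implies the second if $r$ exceeds a quarter of the side of $\Lambda$. Otherwise divide $\Lambda$ into cubes of side between $r$ and $2r$, and apply the first bound to the particles in each $2\times2\times2$ block. Every pair counted in $\mathcal N(r)$ lies in some block, and every point lies in at most eight blocks.

The second inequality is

$$\sum_it_i^{-3}\le C_*T.\tag{15}$$

Let $n\ge3$ and $j=j(i)$. Call $i$ good if $r_i\le3d_{ij}$, and bad otherwise. Since $d_{ij}\le r_i+t_i\le2t_i$, the choice $U_{ij}=\theta(r\le3d_{ij})/9d_{ij}^3$ in (13) gives $\sum_{\rm good}t_i^{-3}\le72\,T$.

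For bad $i$ one has $r_j<r_i/3$ and $t_j\le r_i$. At most 14 particles have the same nearest neighbor, because their directions from it differ by at least $60^\circ$. Separating good and bad $j$, one obtains

$$\sum_{\rm bad}r_i^{-3}\le14\sum_{\rm good}t_j^{-3}+\frac{14}{27}\sum_{\rm bad}r_j^{-3}.$$

Since $t_i\ge r_i$, this proves (15).

The third inequality is the bound on the dipolar energy. For every $R\ge a_s$,

$$\pm\sum_{i<j}D_{ij}\,\theta(a_s<r_{ij}\le R)\le C_*S^2T+4S^2\sum_{i<j}Z_{ij}.\tag{16}$$

Here $Z_{ij}=r_{ij}^{-3}\,\theta(1<r_{ij}\le R)\,\theta(\min(\beta_i,\beta_j)<r_{ij})$, and $\beta_i$ is the distance from $x_i$ to the walls. An estimate by absolute values would lose a factor $\ln R$.

To prove (16), put $\sigma_j=\max(\sigma,t_j/2)$ and $X_\sigma=\sum_{i\ne j}D_{ij}\theta(r_{ij}>\sigma_j)$. Twice the sum on the left of (16) equals

$$X_{a_s}-X_R+\sum_{i\ne j}D_{ij}\,\theta\big(a_s<r_{ij}\le\min(R,t_j/2)\big).\tag{17}$$

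The terms $X_\sigma$ are treated by Onsager's smearing [14], with radii adapted to the configuration. Spread spin $i$ uniformly over the ball of radius $\sigma_i/2$ around $x_i$, and let $M(x)$ be the total spin density. For every spin vector $\chi$, the boundedness of the Fourier transform of $\mathcal D$ gives

$$\Big|\iint\langle M(x)\chi|\mathcal D(x-y)M(y)\chi\rangle\Big|\le\frac{8\pi}{3}\int|M\chi|^2.\tag{18}$$

Call a pair near if $r_{ij}\le\max(\sigma_i,\sigma_j)$, including the case $i=j$. For all other pairs the balls are disjoint. Since $\mathcal D$ is harmonic, such a pair contributes exactly $D_{ij}$ to the double integral, as it does to $X_\sigma$. It contributes nothing to the right side.

For a near pair, $|t_i-t_j|\le r_{ij}$ implies that $\sigma_i$ and $\sigma_j$ differ by at most a factor 2. Its contributions to $X_\sigma$ and to both sides of (18) are then bounded by $C_*S^2\max(\sigma_i,\sigma_j)^{-3}$. At most two particles, counting $j$, lie within $t_j/2$ of $x_j$. Hence, for each configuration,

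$$\|X_\sigma\|\le C_*S^2\sum_j\sigma_j^{-3}\,\#\{i:r_{ij}\le\sigma_j\}\le C_*S^2\Big(\sum_jt_j^{-3}+\sigma^{-3}\mathcal N(\sigma)\Big).$$

By (14) and (15), $\pm X_\sigma\le C_*S^2T$.

In the last sum of (17), the terms with $r_{ij}>\beta_j$ are bounded by $4S^2Z_{ij}$. For the others, note that $r_{ij}\le t_j/2$ is equivalent to $r_{ij}\le d_{ij}/2$. With the other particles fixed, $x_i$ thus runs through disjoint balls in $\Lambda$, with centers $x_j$ and radii $\min(R,\beta_j,d_{ij}/2)$.

Let $\|\cdot\|_r$ be the $L^2$ norm over the angles at radius $r$ in one such ball, and let $\mathcal K=\int r^2\|\nabla_i\Psi\|_r^2dr$ be the kinetic energy in it. The zero average of $D$ and the Poincaré inequality on the sphere give

$$\Big|\oint\langle\Psi|D_{ij}|\Psi\rangle\Big|\le6S^2r^{-2}\|\Psi\|_r\|\nabla_i\Psi\|_r.$$

By (12), $\|\Psi\|_r\le\mathcal K^{1/2}$. By the Schwarz inequality, $\int_{r>1}\|\nabla_i\Psi\|_r\,dr\le\mathcal K^{1/2}$. So the ball contributes at most $6S^2\mathcal K$. Summation over the balls and over $i$ completes the proof of (16).

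A wave function of (1) can be extended by zero to a much larger cube. With $R=2L$ the terms $Z_{ij}$ then vanish, and (3) and (16) give

$$H\ge T/2.\tag{19}$$

Both energy bounds use the same correlation factor. Let $b$ be large, and let $0\le\eta\le1$ be a smooth radial cutoff on the scale $b$, equal to 1 for $r\le b/2$ and to 0 for $r\ge b$. Put $f_b=1-\eta\omega$. Outside the core,

$$(-2\Delta+W)f_b=V_b+(1-\eta)\gamma D,\qquad V_b=4\nabla\eta\cdot\nabla\omega+2\omega\Delta\eta.\tag{20}$$

The asymptotics of $\omega$ give $\|V_b\|\le Cb^{-3}\ln b$ and $\int V_b=2\int\nabla\eta\cdot\nabla\omega=8\pi A+O(b^{-1}\ln b)$. Likewise, by (5), the matrix

$$\Gamma_b=2\nabla f_b^\dagger\cdot\nabla f_b+f_b^\dagger Wf_b-\gamma D\,\theta(r>a_s)$$

vanishes for $r>b$ and obeys $\int\|\Gamma_b\|\le C$ and $\int\Gamma_b=8\pi A+O(b^{-1}\ln^2b)$.

The matrices $f_{b,ij}$ of different pairs need not commute. Their product is therefore replaced by

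$$J=\Theta J_0,\qquad J_0=1-\sum_{i<j}(\eta\omega)_{ij},$$

where $\Theta$ is the function $2-\sum_{i<j}\eta(r_{ij}/2)$ truncated to the interval $[0,1]$. The factor $\Theta$ vanishes when two different pairs are closer than $b$. Hence $J$ vanishes on all cores and $\|J\|\le2$. It also preserves Bose symmetry.

Let $p$ be the number of pairs closer than $2b$. Then $J=1$ for $p=0$, $J=J_0$ for $p\le1$, and $|\nabla J|+|\nabla J_0|\le Cp$. Suppose that $n$ positions are independent, with densities at most $C\ell^{-3}$, and put $\nu=n^2b^3/\ell^3$. The probability and the mean value then satisfy

$$\mathbb P(p\ge1)\le C\nu,\qquad \mathbb E\,[p^2\theta(p\ge2)]\le2\,\mathbb E\,[p(p-1)]\le C\nu^2.\tag{21}$$

For fixed $x_i,x_j$ one also has $J=f_{b,ij}$, except with probability at most $C\nu$.

The upper bound in (8) is obtained from a flux-closure state of the Landau-Lifshitz type [15]. In this step take

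$$\delta=\rho^{1/15},\qquad \ell=\rho^{-1/2}/\delta,\qquad b=\rho^{-1/30},\qquad n\le2\rho\ell^3,$$

so that $\nu\le4\rho^{1/5}$. Cut a cube of side $\ell$ by its two vertical diagonal planes into four prisms. In each prism rotate a minimizer $\zeta$ of (7) so that its mean spin $m$ is horizontal and parallel to the outer face, with the four directions circulating around the axis. The field $m(x)$, extended by zero, has continuous normal components. Hence $\operatorname{div}m=0$ in all space.

Let $\varphi(x)$ be the normalized orbital proportional to $\min(1,\operatorname{dist}(x)/\delta\ell)\,\zeta(x)$, where the distance is taken to the faces of the prisms. The trial function is $J\Phi$ with $\Phi=\varphi^{\otimes n}$. Its squared norm is $1+O(\nu)$. By (21),

$$\|\nabla\Phi\|^2\le\frac{Cn}{\delta\ell^2}=C\delta\rho n,\qquad \|(\nabla J)\Phi\|^2=2\sum_{i<j}\|(\nabla f_b)_{ij}\Phi\|^2+O(\nu^2)\le C\rho n.$$

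Here $\nu^2\le C\rho^{1/10}\rho n$, and the cross term in the kinetic energy is $O(\delta^{1/2}\rho n)$. Replacing $J$ by $f_{b,ij}$ in each term $W_{ij}$ costs $O(\rho n\nu\ln\ell)$ in total. Up to $O(\varepsilon\rho n)$, the energy is therefore

$$\frac{n(n-1)}2\iint\Big[\langle\varphi(x)\varphi(y)|\Gamma_b(x-y)|\varphi(x)\varphi(y)\rangle+\gamma\,\theta(|x-y|>a_s)\,M(x)\cdot\mathcal D(x-y)M(y)\Big],$$

where now $M=\varphi^\dagger s\varphi$.

In the first term $\varphi(y)$ can be replaced by $\varphi(x)$ with an error $O(\ell^{-3}b/\delta\ell)$. This term gives $\ell^{-3}[\langle\zeta\zeta|8\pi A|\zeta\zeta\rangle+O(\varepsilon)]$. The kernel of the second term has the Fourier transform

$$4\pi\left(e_k\otimes e_k-\tfrac13\right)\frac{3j_1(ka_s)}{ka_s},$$

whose last factor is bounded and equals $1+O(k^2)$. Also $\|\nabla M\|_2^2\le C\delta\rho\ell^{-3}$ and $\|M-\ell^{-3}m\|_2^2\le C\delta\ell^{-3}$. Since $m$ is transverse, the second term gives $\ell^{-3}[-\frac{4\pi}3\gamma|m|^2+O(\varepsilon)]$. The energy of the cube is thus at most $g_*n^2/2\ell^3+C\varepsilon\rho n$.

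Fill the container with such cubes, separated by corridors of fixed width exceeding the core diameter and the range of $v$. Distribute the particles evenly, so that $n=\rho\ell^3(1+O(\varepsilon))$, and take the symmetrized product state. The interaction of two cubes is bilinear in their spin densities. Following Griffiths [16], apply time reversal independently to each cube with probability $1/2$. This preserves the energy of each cube and makes the mean interaction between cubes zero. Consequently,

$$E\le\tfrac12g_*\rho N+C\varepsilon\rho N.\tag{22}$$

By (19), every ground state has $\langle T\rangle\le C\rho N$.

For the lower bound the interaction is split into a positive magnetostatic energy and a part of finite range. From here on

$$R=(\rho\varepsilon)^{-1/3},\qquad \ell=R/\varepsilon,\qquad b=\ell^{2/5},\qquad \bar n=\rho\ell^3=\varepsilon^{-4}.$$

Note that $\ell^{-1/6}\le\varepsilon^5$. Let $h$ be the uniform probability density on a ball of radius $R/2$. Let $K(x)$ be the matrix kernel with Fourier transform $4\pi|\hat h|^2e_k\otimes e_k$.

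By harmonicity $K=\mathcal D$ for $r>R$, and everywhere $\|K\|\le4\pi\|h\|_2^2=24/R^3$. The trace of $K$ is $4\pi\,h*h$, so rotation symmetry gives $\int_{r\le R}K_{\mu\nu}=\frac{4\pi}3\delta_{\mu\nu}$. Further,

$$\mathcal M=\frac12\sum_{i,j}s_i\cdot K(x_i-x_j)s_j=2\pi\int M_\parallel^2\ \ge0,\tag{23}$$

where $M_\parallel$ is the longitudinal part of the field $\sum_is_ih(x-x_i)$. The terms with $i=j$ sum to $O(N/R^3)=O(\varepsilon\rho N)$.

Put $\Pi=1-P_{2S}$. If (10) holds, let $\tau$ be the smallest of $c_0$ and the differences $g_F-g_{2S}$ in (10). Otherwise let $\tau=0$. The vector $|\zeta\zeta\rangle$ contains only even $F$, and for a fully polarized $\zeta$ only $F=2S$. So (10) implies $g_*=g_{2S}$, and in both cases

$$\min_\zeta\langle\zeta\zeta|G-\tau\Pi|\zeta\zeta\rangle=g_*.\tag{24}$$

Define

$$U=-\theta(r\le R)\Big[\gamma\,s_1\cdot Ks_2+\frac{3\tau\Pi}{4\pi R^3}\Big],\qquad w=v+\gamma D\,\theta(a_s<r\le R)+U.$$

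Let $T'$ be the form $\sum_i\int\theta(r_i>2b)|\nabla_i\Psi|^2$, the kinetic energy outside collisions. With $H'=T-\frac14T'+\sum_{i<j}w_{ij}$ one has

$$H=H'+\gamma\mathcal M+\tfrac14T'+\frac{3\tau}{4\pi R^3}\sum_{i<j}\theta(r_{ij}\le R)\Pi_{ij}+O(\varepsilon\rho N).\tag{25}$$

Consider first $n$ bosons in a cell of side $\ell$ with free walls. Let $E(n)$ be the lowest eigenvalue of the form $Q=H'+4\gamma S^2\sum_{i<j}Z_{ij}$. Since $\|U\|\le C_*c_0R^{-3}$, inequalities (14) and (16) give, for small $c_0$ and $n\ge2$,

$$Q\ge T/2\ge n^2/(C_*\ell^3).\tag{26}$$

For $n\le C\bar n$ the sharper bound

$$\ell^3E(n)\ge\tfrac12g_*n^2-Cn-C\varepsilon n^2\tag{27}$$

holds. It is proved by testing the eigenvalue equation with a correlated function, as in the homogenization method of [17].

Put $E_0=n^2/\ell^3$. One may assume $n\ge2$ and $E(n)\le g_*E_0$, since otherwise (27) is trivial. Normalize the measure of the cell to one. Write the normalized ground state as $\Psi=\chi+\Psi'$, where the symmetric spinor $\chi$ is the average of $\Psi$ over all positions.

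By (26), $\|\nabla\Psi\|^2\le CE_0$. The Poincaré inequality gives $\|\Psi'\|^2\le Cn^2/\ell$. The Hardy inequality in a cube,

$$\int\frac{|\psi|^2}{|x-y|^2}\,d^3x\le C_*\int\left(|\nabla\psi|^2+\ell^{-2}|\psi|^2\right)d^3x,$$

gives $\|\Psi'/r_{ij}\|^2\le CE_0$. For any spinor function $g$ it follows that

$$|\langle g|\chi\rangle|\le\|g\|_1,\qquad |\langle g|\Psi'\rangle|\le CE_0^{1/2}\|r_{ij}g\|_2.\tag{28}$$

The function $J\chi$ belongs to the form domain, so

$$Q(J\chi,\Psi)=E(n)\langle J\chi|\Psi\rangle=E(n)\left[1+O(\nu^{1/2}+n^2/\ell)\right],\qquad \nu=n^2\ell^{-9/5}.\tag{29}$$

The form $T'$ drops out of the left side, because $\nabla_iJ=0$ when $r_i>2b$. The rest is reduced in four steps, with all errors summed over the pairs.

1. In the kinetic term replace $J$ by $J_0$. By (21) the error is at most $C\nu E_0^{1/2}=CE_0n\ell^{-3/10}$.

2. In the potential term of the pair $ij$ replace $J$ by $f_{b,ij}$. The potential is bounded by $C\min(1,r^{-3})$. So (28) applies with $\|g\|_1\le C\nu\ell^{-3}\ln\ell$ and $\|r_{ij}g\|_2^2\le C\nu\ell^{-3}$. The error is at most $CE_0(\nu\ln\ell+n\nu^{1/2})$.

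3. Drop $Z_{ij}$. Since $\|Z_{ij}\|_1\le CR\ell^{-4}$ and $\|r_{ij}Z_{ij}\|_2^2\le C\ell^{-4}\ln\ell$, the error is at most $CE_0(\varepsilon+n\ell^{-1/2}\ln\ell)$.

4. Integrate by parts in $x_i-x_j$ at fixed midpoint. The core gives no surface term, because $\Psi$ vanishes there. The walls matter only when $r_{ij}\le b$ and the midpoint is within $b$ of a wall. On that set the Schwarz inequality and (28) bound all terms by $CE_0n(b/\ell)^{1/2}=CE_0n\ell^{-3/10}$.

Since $n\ell^{-1/6}\le C\varepsilon$, every error is $O(\varepsilon E_0)$. By (20), what remains is

$$\sum_{i<j}\langle V_{ij}\chi|\Psi\rangle,\qquad V=V_b+(1-\eta)\gamma D\,\theta(r\le R)+Uf_b.$$

Here $\int r^2\|V\|^2d^3x\le Cb^{-1}\ln^2b$. By (28), $\Psi'$ contributes at most $CE_0n\ell^{-1/5}\ln\ell\le C\varepsilon E_0$.

In the contribution of $\chi$, the relative coordinate has the density $\ell^{-3}(1+O(r/\ell))$, and $\int r\|V\|\le CR$. The term with $D$ integrates to zero, so $\int V=8\pi A+\int U+O(\varepsilon)=G-\tau\Pi+O(\varepsilon)$. Equation (29) becomes

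$$E(n)=\ell^{-3}\sum_{i<j}\langle\chi|(G-\tau\Pi)_{ij}|\chi\rangle+O(\varepsilon E_0).$$

The finite quantum de Finetti theorem [18] states that the two-spin density matrix of a normalized symmetric $n$-spin vector lies within $8(2S+1)/n$, in trace norm, of a mixture of states $|\zeta\zeta\rangle\langle\zeta\zeta|$. Together with (24) and $|\chi|^2=1-O(\varepsilon)$, this proves (27).

Use (26) for $n\ge C_*g_*\bar n$, and (27) with $n^2\ge2n\bar n-\bar n^2$ for smaller $n$. Then for all $n$

$$\ell^3E(n)\ge g_*\bar n\,n-\tfrac12g_*\bar n^2-C\varepsilon\bar n^2.\tag{30}$$

Now cover the container by a grid of cells of side $\ell$, and let $\beta_i$ be the distance to the grid walls. A pair in different cells has $\|w_{ij}\|\le CZ_{ij}$. Ignoring the neighbors in other cells only increases $T'$. Hence

$$H'\ge\sum_{\rm cells}Q-C\sum_{i<j}Z_{ij}.$$

The average of $Z_{ij}$ over translations of the grid is at most $12\,\theta(r_{ij}\le R)/\ell r_{ij}^2$. By (14), applied at the radii $2^{-k}R$, these averages sum to at most $C(R/\ell)T=C\varepsilon T$. Summing (30) over at most $(L/\ell+2)^3$ cells gives

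$$H'\ge\tfrac12g_*\rho N-C\varepsilon(\rho N+T).$$

Together with (22) and (25), this proves **(A)**. It also shows that in every ground state

$$\gamma\langle\mathcal M\rangle+\langle T'\rangle+\frac{\tau}{R^3}\sum_{i<j}\langle\theta(r_{ij}\le R)\Pi_{ij}\rangle\le C\varepsilon\rho N.\tag{31}$$

The structure of the ground state is read off from the three terms of (31). For a unit vector $e$, choose a compactly supported function $u$ with $\nabla u=e$ within distance $R$ of the container and with $\|\nabla u\|_2^2\le CL^3$. Then $e\cdot\sum_is_i=\int\nabla u\cdot M_\parallel$. The Schwarz inequality and (23) give $\langle(\sum_is_i)^2\rangle\le CL^3\langle\mathcal M\rangle\le C\varepsilon N^2$. This is **(B)**.

Condensation follows from the second term, by the method of Lieb and Seiringer [19]. Fix all particles except $i$. Suppose that at most $\rho\lambda^3/\varepsilon$ of them lie in a cube $\Omega$ or within $2b$ of it. Since $\rho b^3\le\varepsilon^{50}$, the part of $\Omega$ where $r_i\le2b$ has volume at most $\varepsilon^{3/2}\lambda^3$. The Poincaré-Sobolev and Hölder inequalities in $\Omega$ give

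$$\|(1-\mathcal P_i)\Psi\|_2^2\le C\|\nabla_i\Psi\|_{6/5}^2\le C\lambda^2\left(\|\theta(r_i>2b)\nabla_i\Psi\|_2^2+\varepsilon\|\nabla_i\Psi\|_2^2\right).$$

These cubes contribute at most $C\lambda^2\langle T'+\varepsilon T\rangle\le C\varepsilon\rho\lambda^2N$ to $\sum_i\langle1-\mathcal P_i\rangle$. In any other cube, particle $i$ has more than $\rho\lambda^3/\varepsilon$ neighbors within $2\lambda$. By (14), those cubes contribute at most $\varepsilon\langle\mathcal N(2\lambda)\rangle/\rho\lambda^3\le C\varepsilon N$. This is **(C)**.

Under (10) one has $\tau>0$, and the third term of (31) aligns spins at distances up to $R$. It remains to transfer this alignment to the length $\lambda$. One may assume $\alpha\le1$, and then $\lambda\le L$. Put $\kappa=\alpha^{-1/3}$, and divide each $\Omega$ into equal subcubes $c$ of side between $R/4$ and $R/2$. Define

$$q_i(c)=\frac1{\kappa\rho R^3}\sum_{j\ne i,\ x_j\in c}\Pi_{ij}$$

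if the sum has at most $\kappa\rho R^3$ terms, and $q_i(c)=0$ otherwise. This operator lies between 0 and 1 and does not depend on $x_i$.

Let $q_i$ be its value for the subcube containing $x_i$. Let $\bar q_i$ be its average over all subcubes of the cube containing $x_i$. Since $\mathcal P_iq_i\mathcal P_i=\mathcal P_i\bar q_i\mathcal P_i$, the triangle inequality gives $\|\bar q_i^{1/2}\Psi\|\le\|q_i^{1/2}\Psi\|+2\|(1-\mathcal P_i)\Psi\|$. By (9) and (31),

$$\sum_i\langle\bar q_i\rangle\le C\alpha N.$$

For a cube containing $n$ particles,

$$(nS-S_\Omega)(nS+S_\Omega+1)=\sum_{i\ne j}(S^2-s_i\cdot s_j)\le S(2S+1)\sum_{i\ne j}\Pi_{ij}.$$

Call a particle crowded if its subcube contains more than $\kappa\rho R^3$ particles. If $n\ge\rho\lambda^3/\kappa$, separating the crowded $j$ in the last sum gives

$$nS-S_\Omega\le(2S+1)\Big(64\kappa^2\sum_{x_i\in\Omega}\bar q_i+\#\{\text{crowded particles in }\Omega\}\Big).$$

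By (14), the mean total number of crowded particles is at most $CN/\kappa$. The cubes with $n<\rho\lambda^3/\kappa$ together contain at most $27N/\kappa$ particles. Therefore

$$NS-\sum_\Omega\langle S_\Omega\rangle\le CN(\kappa^2\alpha+\kappa^{-1})\le CN\alpha^{1/3},$$

which is **(D)**.

In the case of a spin independent short range interaction, to which the strong coupling model of [4] reduces, all $a_F^0$ are equal. Then (6) and (7) give $g_F-g_{2S}\ge4\pi\gamma S-256\pi\gamma^2S^4/a_s$ for even $F<2S$. So (10) holds whenever $\gamma S^3<a_s/64$. An arbitrarily weak dipolar interaction thus produces local saturation for every spin, and

$$\frac EN=\Big(4\pi a_{2S}-\frac{2\pi}3\gamma S^2\Big)\rho\,\big(1+O(\varepsilon)\big).$$

The leading term corresponds to the chemical potential $\mu=(8\pi a_{2S}-\frac{4\pi}3\gamma S^2)\rho$, of the same form as that found in [5] for frozen dipoles. By (6), its part linear in $\gamma$ does not depend on $a_s$. In [4] this part is instead proportional to $\gamma S^2a/a_s$. The Lorentz term is absent there because the kernel $-\nabla\nabla(1/r)$ is used together with its contact part $\frac{4\pi}3\delta(x)$, which particles with a hard core do not feel. By (B), the magnetization of a cubic sample is also not uniform.

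In the case $S=1$ with arbitrary $v_0,v_2$, the quantity $\langle\zeta\zeta|P_0|\zeta\zeta\rangle$ ranges over $[0,\frac13]$. Hence

$$g_*=\min\Big\{8\pi a_2-\frac{4\pi}3\gamma,\ \ \frac{8\pi}3(a_0+2a_2)\Big\}.$$

The ground state is a locally saturated ferromagnet for $a_2-a_0<\gamma/2$, which includes a range where the collisions alone favor the polar state. For $a_2-a_0>\gamma/2$ the leading energy is that of the polar state.

[1] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998); T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998).

[2] S. Yi, L. You and H. Pu, Phys. Rev. Lett. **93**, 040403 (2004); Y. Kawaguchi, H. Saito and M. Ueda, Phys. Rev. Lett. **97**, 130404 (2006).

[3] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012). For the dipole dependent scattering length see S. Yi and L. You, Phys. Rev. A **61**, 041604 (2000).

[4] V. S. Babichenko and I. Ya. Polishchuk, *Bose-Einstein Condensation and Ferromagnitism of Low Density Bose gas of Particles with Arbitrary Spin*, arXiv preprint (January 2021).

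[5] A. Yu. Cherny, arXiv:1910.05489.

[6] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[7] E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998). The division into cells with free walls follows this work.

[8] J. O. Lee, J. Stat. Phys. **134**, 1 (2009); J. Yin, arXiv:0808.4066.

[9] S. Fournais and J. P. Solovej, Ann. Math. **192**, 893 (2020), and Invent. Math. **232**, 863 (2023); G. Basti, M. Brooks, S. Cenatiempo, A. Olgiati and B. Schlein, arXiv:2603.13084 and arXiv:2609.25314.

[10] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, unrefereed preprint, github.com/openai/math (2026).

[11] E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. **89**, 220403 (2002).

[12] A. Triay, arXiv:1703.03746.

[13] L. Reichmann and A. Triay, arXiv:2607.00859.

[14] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[15] L. D. Landau and E. M. Lifshitz, Phys. Z. Sowjetunion **8**, 153 (1935).

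[16] R. B. Griffiths, Phys. Rev. **176**, 655 (1968); S. Banerjee, R. B. Griffiths and M. Widom, J. Stat. Phys. **93**, 109 (1998).

[17] D. Cioranescu and F. Murat, *A strange term coming from nowhere*, in *Topics in the Mathematical Modelling of Composite Materials* (Birkhäuser, 1997).

[18] M. Christandl, R. König, G. Mitchison and R. Renner, Commun. Math. Phys. **273**, 473 (2007).

[19] E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **88**, 170409 (2002).
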